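# Long Plane Trees from the Centroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *longest plane spanning tree* problem asks for a noncrossing spanning tree of maximum Euclidean length on $n$ given points in the plane. Cabello, Hoffmann, Klost, Mulzer, and Tkadlec showed that a $0.5467$-approximation of diameter at most four can be found in polynomial time. We give a short proof of a stronger statement. We build two plane trees of diameter at most four, both rooted at a point farthest from the centroid, and show that one of them has at least $9/16=0.5625$ times the length of every spanning tree, crossing or not. The algorithm takes $O(n\log n)$ time, and its analysis rests on one quadratic inequality.

## 1 Introduction

A recurring task in geometric network design is to connect a planar point set $\mathcal P$ by a *plane* (noncrossing) straight-line graph of optimal total length. A shortest spanning tree has no crossings, so planarity costs nothing when we minimize. Long edges, however, tend to cross, and when we maximize the two goals conflict.

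**Longest plane spanning trees.** Alon, Rajagopalan, and Suri [1] introduced the problem of finding a longest plane spanning tree and proved that the best star is a $1/2$-approximation. Dumitrescu and Tóth [6] obtained the factor $0.502$, and Biniaz et al. [3] obtained $0.503$. These guarantees hold even against the length $\mathrm{OPT}_{\mathrm{cr}}$ of a longest, possibly crossing, spanning tree. For that benchmark, no factor above $2/\pi$ is possible [1].

Later work compared against the length $\mathrm{OPT}\le \mathrm{OPT}_{\mathrm{cr}}$ of a longest plane tree. This led to the factors $0.512$ [4] and $0.519$ [2], and then to the best bound we know of, the main theorem of Cabello, Hoffmann, Klost, Mulzer, and Tkadlec [5]. Their polynomial-time algorithm returns a plane tree of diameter at most four and length at least $f\cdot\mathrm{OPT}$, where $f\approx0.5467$ is the fourth smallest real root of
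$$P(x)=-80+128x+504x^2-768x^3-845x^4+1096x^5+256x^6 .$$
It examines $n^2$ candidate trees. The analysis fixes a longest edge of an optimal tree, subdivides a lens around that edge, and uses eight lemmas to treat the resulting cases.

**Our results.** We show that two candidates suffice, and that the structure of an optimal tree need not be studied at all.

**Theorem 1.1.** *Given a set $\mathcal P$ of $n\ge2$ points in the plane, no three collinear, one can compute in $O(n\log n)$ time a plane spanning tree of diameter at most four whose length is at least $\frac9{16}\cdot\mathrm{OPT}_{\mathrm{cr}}\ge\frac9{16}\cdot\mathrm{OPT}$.*

This contains the theorem of [5], because $f<9/16$. Indeed, the signs of $P$ at $-5,\,-1,\,-\frac35,\,0,\,\frac9{16}$ are $+,-,+,-,+$, so $P$ has at least four roots below $9/16$.

Several ingredients are borrowed. Our second tree is a variant of the extended stars of Dumitrescu and Tóth [6] and of the trees $T_{a,b}$ of Cabello et al. [5]. Both papers charge each edge of a rooted tree to its child endpoint. From [5] we also take the idea of bounding a weighted average of the candidates one point at a time, and a centroid appears there in one case, to show that some star is long. Bounding an edge by a detour through a fixed center is familiar from maximum matchings [7].

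The new step is to root both trees at a point farthest from the centroid, and to allow a *linear error term* in the estimate for each point. With the centroid as origin, this term cancels in the sum over $\mathcal P$. Thus points with long edges pay for points with short ones.

**Preliminaries and Notation.** As in [5], we work on a real RAM. We write $\|pq\|$ for the distance between $p$ and $q$, and $|T|$ for the total edge length of a tree $T$. The diameter of a tree is the largest number of edges on a path. All trees will be rooted at the same point $a$. For $p\ne a$, let $\ell_T(p)$ be the length of the edge from $p$ to its parent in $T$, so that $|T|=\sum_{p\ne a}\ell_T(p)$.

## 2 A simple approximation algorithm

Let $g=\frac1n\sum_{p\in\mathcal P}p$ be the centroid, and let $a\in\mathcal P$ be a point farthest from $g$. Translate, rotate, and scale so that $g=(0,0)$ and $a=(-1,0)$. Then $\mathcal P$ lies in the closed unit disk. The $x$-coordinates $x(p)$ of all points sum to zero, and so
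$$\sum_{p\ne a}x(p)=1. \tag{1}$$

Our first tree is the star $S$ that joins $a$ to every other point.

For the second tree $T$, call a point $p\in\mathcal P\setminus\{a\}$ *far* if $\|pa\|\ge1$, and *near* otherwise. By (1), some point has positive $x$-coordinate, so a far point exists. The open halfplane $x>-1$ contains $\mathcal P\setminus\{a\}$, and the rays from $a$ through the far points cut it into open convex wedges. By general position, every near point lies in one of these wedges. For each wedge $W$, choose a far point $q_W$ on its boundary. The tree $T$ joins every far point to $a$, and every near point in $W$ to $q_W$.

The algorithm `AlgCentroid`$(\mathcal P)$ returns the longer of $S$ and $T$. We first derive the theorem from two lemmas, and then prove the lemmas.

*Proof of Theorem 1.1.* After sorting the points by angle around $a$, both trees can be built and measured in linear time, so the algorithm takes $O(n\log n)$ time. By Lemma 2.1, its output is a plane spanning tree of diameter at most four.

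Every edge $pq$ satisfies $\|pq\|\le\|pg\|+\|gq\|\le\|pg\|+1$. Rooting a longest spanning tree at $a$, we obtain
$$\mathrm{OPT}_{\mathrm{cr}}\le\sum_{p\ne a}\bigl(1+\|pg\|\bigr). \tag{2}$$
Lemma 2.2 states that every $p\neq a$ satisfies
$$12\,\ell_S(p)+4\,\ell_T(p)\ \ge\ 9\bigl(1+\|pg\|\bigr)+14\,x(p).$$
Summing over $p\ne a$ and applying (1) and (2) gives
$$16\max\{|S|,|T|\}\ \ge\ 12\,|S|+4\,|T|\ \ge\ 9\cdot\mathrm{OPT}_{\mathrm{cr}}+14, \tag{3}$$
which proves the theorem. ∎

**Lemma 2.1.** *Both $S$ and $T$ are plane spanning trees of diameter at most four.*

*Proof.* In both graphs, every point other than $a$ has one parent and reaches $a$ in at most two steps. Hence both are spanning trees of diameter at most four.

By general position, edges with a common endpoint do not overlap. In particular, $S$ is plane. In $T$, the edges at $a$ lie on the rays that separate the wedges. An edge from a near point in $W$ to $q_W$ lies in $W$ by convexity, apart from its endpoint $q_W$. So it crosses neither an edge at $a$ nor an edge in another wedge. All edges in $W$ share the endpoint $q_W$, so they do not cross each other. ∎

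**Lemma 2.2.** *For every $p\in\mathcal P\setminus\{a\}$,*
$$12\,\ell_S(p)+4\,\ell_T(p)-14\,x(p)\ \ge\ 9\bigl(1+\|pg\|\bigr).$$

*Proof.* Denote the left-hand side by $L$, and put $r=\|pg\|$, $d=\|pa\|$, and $t=|d-1|$. The triangle inequality and the choice of $a$ give $0\le t\le r\le1$. Since $\ell_S(p)=d$ and $d^2=1+r^2+2x(p)$, we have
$$L=12d+4\,\ell_T(p)+7(1+r^2-d^2).$$
If $p$ is near, then $d=1-t$. Its parent $q$ in $T$ is far, so $\ell_T(p)\ge\|qa\|-\|pa\|\ge t$. Hence
$$L\ \ge\ 12+6t+7(r^2-t^2). \tag{4}$$
If $p$ is far, then $\ell_T(p)=d=1+t$, and $L=16+2t+7(r^2-t^2)$. As $t\le1$, inequality (4) holds here too.

For fixed $r$, the right-hand side of (4) is concave in $t$, so its minimum over $t\in[0,r]$ is attained at an endpoint. At $t=r$, its value is
$$12+6r=9(1+r)+3(1-r),$$
and at $t=0$, its value is
$$12+7r^2=9(1+r)+7\left(r-\tfrac9{14}\right)^2+\tfrac3{28}.$$
Both are at least $9(1+r)$. ∎

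## 3 Conclusions

Two questions arise from Theorem 1.1.

1. What is the infimum of $\mathrm{OPT}/\mathrm{OPT}_{\mathrm{cr}}$ over point sets in general position? By Theorem 1.1 and [1], it lies between $9/16=0.5625$ and $2/\pi\approx0.6366$.
2. Inequality (2) ignores planarity, whereas [2, 4, 5] exploit it. Can the two approaches be combined to give a substantially better factor with respect to $\mathrm{OPT}$?
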